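# Normalisation for semistrict Catt by flattening

Claude

*Autonomous unpublished manuscript*

## Abstract

The type theories $\mathrm{Catt}_{\mathsf{su}}$ and $\mathrm{Catt}_{\mathsf{sua}}$ describe $\infty$-categories with strict units, and with strict units and associators. The main theorem of Rice's thesis states that the equality of each theory is generated by a strongly terminating and confluent reduction system, so that equality and typechecking are decidable.

We give a short, self-contained proof which treats both theories at once. It replaces the analysis of critical pairs by one recursive operation on labelled trees, called *flattening*. Flattening commutes with the concatenation of trees, and this reduces the study of an arbitrary insertion to the case of a disc.

# Introduction

In a weak $\infty$-category the associativity and unit laws are witnessed by higher cells, which every calculation must carry along. A semistrict theory turns some of these witnesses into equations. If calculations are to be checked by a machine, the resulting equality must be decidable.

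**Semistrict type theories** The type theory Catt of Finster and Mimram [FM17] presents weak $\infty$-categories. Finster, Reutter, Rice, and Vicary [FRVR22] made its units strict using *pruning*, which deletes an identity argument from an operation, and so obtained $\mathrm{Catt}_{\mathsf{su}}$. Finster, Rice, and Vicary [FRV21; FRV24] introduced *insertion*, which also absorbs composite arguments and leads to $\mathrm{Catt}_{\mathsf{sua}}$. Both theories are developed in the thesis of Rice [Ric24], whose main result is the following.

**Theorem.** *In each of $\mathrm{Catt}_{\mathsf{su}}$ and $\mathrm{Catt}_{\mathsf{sua}}$, reduction on well-formed syntax is strongly terminating and confluent, and generates the definitional equality. Equality and typechecking are decidable.*

The difficult part is confluence for $\mathrm{Catt}_{\mathsf{sua}}$, which is proved in [FRV24; Ric24] by examining critical pairs. This needs a calculus of insertions [Ric24, Section 3.4.3], covering parallel insertions, chained insertions, changes of branch, insertions into and of discs, and insertions of endo-coherences. Most of its identities are verified in Agda. The pairs are then joined up to an auxiliary bounded equality, using further lemmas that simulate the insertions which reduction forbids. The theory $\mathrm{Catt}_{\mathsf{su}}$ has a separate development based on Dyck words.

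**Flattening** We show directly that equal normal forms are identical. A tree with a trunk of height at least $k$ is a list of trees with trunks of height at least $k+1$. To flatten a labelled tree, we flatten each entry of the list, open up any entry that has become a single insertable cell, and concatenate the results.

Since flattening commutes with concatenation, the part of a tree surrounding an insertion can be ignored, and we are left with a disc. The new type of the coherence then needs no calculation, because any two sequences of insertions from a disc to the same tree induce equal substitutions. The proof uses no critical pairs, bounded equality, suspension, or machine-checked lemmas. Flattening also handles iterated identities in one pass, a difficulty raised in [Ric24, Remark 4.4.4].

**Overview**

- Section 1 recalls the syntax and typing rules of Catt in terms of trees.
- Section 2 gives the equality rules and proves their basic properties.
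- Section 3 defines reduction, states the theorem precisely, and proves termination.
- Section 4 introduces flattening and completes the proof.

**Attribution** The theories and the theorem are due to the authors cited above. The results of Sections 1 to 3 have counterparts in [Ric24] and are reproved here. In particular, Lemma 2.3.2(ii) is its Theorem 3.4.37, and the termination argument is that of [FRV24; Ric24]. The three clauses of our normalisation function follow the evaluator described in [Ric24, Section 4.4.2]. Showing that a chosen normal form respects equality is the strategy used for $\mathrm{Catt}_{\mathsf{su}}$ in [FRVR22]. The composition of trees goes back to Batanin [Bat98], and normalising monoid expressions by evaluation is familiar from Beylin and Dybjer [BD96]. The contribution of this paper is flattening and its use in Section 4.

# 1 Background

We begin by fixing notation. The only outside fact we use is that the pasting contexts of Catt are, up to renaming variables, exactly the contexts of trees described in Section 1.2 [Bat98; FM17; BFM24].

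## 1.1 Syntax

A *context* is a list of typed variables. A *type* is $\star$ or $s\to_A t$. A *term* of $\Gamma$ is a variable or a *coherence* $\mathsf{Coh}(S;A)[\sigma]$, where $S$ is a tree, $A$ is a type of $S$, and $\sigma:S\to\Gamma$ is a substitution. A *substitution* $\sigma:\Delta\to\Gamma$ gives each variable $x$ of $\Delta$ a *label* $\sigma(x)$, which is a term of $\Gamma$.

We write $\equiv$ for syntactic equality. Substitutions act on types componentwise, and otherwise by
$$x[\sigma]\equiv\sigma(x),\qquad \mathsf{Coh}(S;A)[\sigma][\tau]\equiv\mathsf{Coh}(S;A)[\sigma\bullet\tau],\qquad(\sigma\bullet\tau)(x)\equiv\sigma(x)[\tau].$$
Composition is thus written in diagrammatic order. It is associative and unital.

The *canonical type* $\mathrm{Ty}(t)$ of a variable is its declared type, and that of $\mathsf{Coh}(S;A)[\sigma]$ is $A[\sigma]$. We put $\dim\star=0$, $\dim(s\to_At)=\dim A+1$, and $\dim t=\dim\mathrm{Ty}(t)$.

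The free variables of a coherence are those of its labels. The *support* $\mathrm{Supp}$ of a piece of syntax is the closure of its set of free variables under taking the free variables of their types. Note that $\mathrm{Supp}(\mathrm{Ty}(t))\subseteq\mathrm{Supp}(t)$.

## 1.2 Trees

Trees are finite, planar, and rooted. The root has height $0$, and $h(S)$ is the greatest height of a vertex of $S$.

A vertex with $r$ children has $r+1$ *gaps*, lying before, between, and after them. The gaps are the variables of the context of the tree. Gaps at the root have type $\star$. A gap at any other vertex $v$ has as source and target the gaps of its parent immediately before and after $v$. Gaps at height $j$ therefore have dimension $j$.

The *disc* $D^m$ is the linear tree of height $m$. It has variables $d_j^-,d_j^+$ for $j<m$ and a *top* variable $d_m$. A substitution out of $D^m$ amounts to a type $A$ of dimension $m$ and a top label $t$, and is written $\{A,t\}$.

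The *boundary* $\partial_mS$ is obtained by deleting the vertices above height $m$. The inclusions $\delta_m^-,\delta_m^+:\partial_mS\to S$ are the identity below height $m$. They send the gap of a vertex at height $m$ to its first and last gap in $S$ respectively. Their images are written $\partial_m^-(S)$ and $\partial_m^+(S)$. These are distinct if $m<h(S)$, and otherwise both inclusions are the identity. For $j<m$ we have $\delta_j^\epsilon\bullet\delta_m^\eta\equiv\delta_j^\epsilon$.

**Definition 1.2.1.** A tree $S$ is a *$k$-tree* if $\partial_kS=D^k$. For $k$-trees $S$ and $T$, the $k$-tree $S\vee_kT$ has above its vertex at height $k$ the subtrees of $S$ followed by those of $T$.

The $k$-trees form a monoid under $\vee_k$ with unit $D^k$, and this monoid is free on the $(k+1)$-trees. As a context, $S\vee_kT$ is obtained by gluing $\delta_k^+:D^k\to S$ to $\delta_k^-:D^k\to T$. We use the same symbol for two operations on substitutions.

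- Substitutions $\sigma:S\to\Gamma$ and $\tau:T\to\Gamma$ with $\delta_k^+\bullet\sigma\equiv\delta_k^-\bullet\tau$ glue to give $\sigma\vee_k\tau:S\vee_kT\to\Gamma$.
- A substitution $f:S\to S'$ between $k$-trees *fixes the $k$-boundary* if $\delta_k^\epsilon\bullet f\equiv\delta_k^\epsilon$ for both signs. Two such substitutions glue to a third, $f\vee_kg:S\vee_kT\to S'\vee_kT'$. This operation preserves identities and composition.

For $m>k$ we have $\partial_m(S\vee_kT)=\partial_mS\vee_k\partial_mT$, with inclusions $\delta_m^\epsilon\vee_k\delta_m^\epsilon$.

## 1.3 Typing and equality

Given a set of equality rules, typing and equality are defined together as follows.

- The type $\star$ is well-formed, and $s\to_At$ is well-formed if $A$ is, $s:A$, and $t:A$. A context is well-formed if each of its types is well-formed over the preceding variables.
- A substitution $\sigma$ is well-formed if $\sigma(x):\mathrm{Ty}(x)[\sigma]$ for every $x$.
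- A variable has its declared type.
- $\mathsf{Coh}(S;A)[\sigma]:A[\sigma]$ if $A\equiv u\to_Bv$ and $\sigma$ are well-formed and, for some natural number $m\ge h(S)-1$,
$$\mathrm{Supp}(u)=\partial_m^-(S),\qquad\mathrm{Supp}(v)=\partial_m^+(S).\tag{1}$$
- (Conversion.) If $t:A$ and $A=B$, then $t:B$.
- Equality of types and substitutions is componentwise. Equality of terms is the least equivalence relation which contains every rule instance with well-formed left-hand side, and satisfies $\mathsf{Coh}(S;A)[\sigma]=\mathsf{Coh}(S;B)[\tau]$ whenever $A=B$ and $\sigma=\tau$.

Condition (1) describes the regular operations, for which the theorem is stated in [Ric24]. Ambient contexts are assumed to be well-formed. We call a well-formed substitution out of a tree $S$ a *diagram on $S$*.

**Lemma 1.3.1.** *Suppose that the rules are closed under substitution.*

*(i) Well-formed substitutions preserve typing and equality. If $\sigma=\tau$, then $t[\sigma]=t[\tau]$.*

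*(ii) If $t:A$, then $A=\mathrm{Ty}(t)$. If $t$ is a coherence, the derivation contains derivations of the premises of the coherence rule.*

*(iii) Diagrams on a disc with the same top label are equal.*

*Proof.* The two claims of (i) follow by induction on derivations and on $t$. For (ii), a typing derivation ends with the variable or coherence rule followed by conversions. By (ii), a diagram $\{A,t\}$ is equal to $\{\mathrm{Ty}(t),t\}$, which gives (iii). □

## 1.4 Standard coherences

Each tree has a canonical operation in every dimension from its height upwards.

**Definition 1.4.1.** Let $m\ge h(T)$. By recursion on $m$, let $\mathcal U_T^m$ be the type of dimension $m$ whose $j$-dimensional source and target are $\mathcal T^j_{\partial_jT}[\delta_j^-]$ and $\mathcal T^j_{\partial_jT}[\delta_j^+]$ for each $j<m$, and put
$$\mathcal C_T^m\equiv\mathsf{Coh}(T;\mathcal U_T^m)[\mathrm{id}]\quad(m\ge1),\qquad\mathcal T_T^m\equiv\begin{cases}d_m&\text{if }T=D^m,\\ \mathcal C_T^m&\text{otherwise.}\end{cases}$$
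We write $c_T^m$ for $\{\mathcal U_T^m,\mathcal T_T^m\}:D^m\to T$.

The support of $\mathcal T_T^m$ is all of $T$, and $c_{D^m}^m$ is the identity. Evaluating on each variable gives
$$\delta_j^\epsilon\bullet c_T^m\equiv c_{\partial_jT}^{\min(j,m)}\bullet\delta_j^\epsilon.\tag{2}$$
In particular, $c_T^m$ fixes the $k$-boundary when $T$ is a $k$-tree.

These constructions are well-formed, by induction on $m$. Indeed, (2) with $j=m-1$ shows that $\mathcal U_T^m$ is well-formed, and its source and target have supports $\partial^-_{m-1}(T)$ and $\partial^+_{m-1}(T)$.

A *unary composite* is a term $\mathcal C^m_{D^m}[\alpha]$. An *identity* is a term $\mathbf 1(A,t)\equiv\mathcal C^{m+1}_{D^m}[\{A,t\}]$. An *endo-coherence* is a term $\mathsf{Coh}(S;u\to_Bu)[\sigma]$. If $m>h(T)$, then $\mathcal C_T^m$ is an endo-coherence with source $\mathcal T_T^{m-1}$.

# 2 Insertion

Insertion replaces a disc inside a tree by another tree. We describe it using the operations $\vee_k$, in a form which includes pruning.

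## 2.1 The equality rules

**Definition 2.1.1.** A *site* $E$ of height $b$ consists of $j$-trees $X_j$ and $Y_j$ for $0\le j\le b$. For a $b$-tree $T$, put
$$E\langle T\rangle=X_0\vee_0\big(X_1\vee_1(\cdots(X_b\vee_bT\vee_bY_b)\cdots)\vee_1Y_1\big)\vee_0Y_0.$$
If $f:T\to T'$ fixes the $b$-boundary, then $E\langle f\rangle$ is given by the same formula, with identities on the $X_j$ and $Y_j$.

The context $E\langle T\rangle$ consists of $T$ with each $X_j$ attached along $\delta_j^-:D^j\to T$ and each $Y_j$ along $\delta_j^+$. We write $\iota:T\to E\langle T\rangle$ for the inclusion. A presentation $S=E\langle D^\ell\rangle$ with $\ell>b$ amounts to a vertex of $S$ at height $b+1$ whose subtree is linear and ends at height $\ell$.

The two theories allow different trees to replace such a disc.

**Definition 2.1.2.** A triple $(b,T,\ell)$ is *admissible*

- in $\mathrm{Catt}_{\mathsf{su}}$, if $T=D^b$ and $\ell=b+1$;
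- in $\mathrm{Catt}_{\mathsf{sua}}$, if $T$ is a $b$-tree, $h(T)\le\ell$, and $T\ne D^\ell$.

In either case $b<\ell$. For an admissible triple, any term $\mathcal C_T^\ell[\mu]$ is *$b$-insertable*, and for a site $E$ of height $b$ we call $\kappa\equiv E\langle c_T^\ell\rangle$ an *exterior map of height $b$*.

**Definition 2.1.3.** Each theory has three equality rules: disc removal, endo-coherence removal, and insertion.
$$\begin{aligned}
\mathcal C^\ell_{D^\ell}[\alpha]&=\alpha(d_\ell)&&\text{(dr)}\\
\mathsf{Coh}(S;u\to_Bu)[\sigma]&=\mathbf 1(B[\sigma],u[\sigma])&&\text{(ecr)}\\
\mathsf{Coh}(E\langle D^\ell\rangle;A)[\sigma]&=\mathsf{Coh}(E\langle T\rangle;A[\kappa])[\tau]&&\text{(ins)}
\end{aligned}$$
In (ins), $E$ has height $b$, the triple $(b,T,\ell)$ is admissible, and $\alpha\equiv\iota\bullet\sigma$ has top label $\mathcal C_T^\ell[\mu]$. We then say that $\sigma$ has a *redex of height $b$*. The substitution $\tau$ agrees with $\sigma$ outside $T$. Its restriction $\iota\bullet\tau$ is $\mu$ in $\mathrm{Catt}_{\mathsf{sua}}$, and $\delta_b^-\bullet\alpha$ in $\mathrm{Catt}_{\mathsf{su}}$.

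These rules are closed under substitution. From now on we work in either theory.

*Remark* 2.1.4. In $\mathrm{Catt}_{\mathsf{su}}$, the rule (ins) is pruning, with $\kappa$ and $\tau$ written $\pi_p$ and $\sigma/\!\!/p$ in [Ric24]. For $\mathrm{Catt}_{\mathsf{sua}}$, insertion is defined there by a recursion using $\vee_0$ and suspension $\Sigma$, which adds an edge below the root. Suspension turns $\vee_j$ into $\vee_{j+1}$ and $\partial_j$ into $\partial_{j+1}$, and hence $c_T^\ell$ into $c_{\Sigma T}^{\ell+1}$. Unrolling the recursion gives the formulas above, with $b$ the branch height and $\ell$ the leaf height. That definition also permits $T=D^\ell$. Such instances are never used as reductions, and Remark 2.2.4 shows that they add no equalities.

## 2.2 Support and preservation

We check that equality respects dimension, support, and typing. Write $s\approx t$ if $s$ and $t$ have the same dimension and support, and extend $\approx$ componentwise to types and substitutions.

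**Lemma 2.2.1.** *If $s=t$, then $s\approx t$. If $t:A$, then $A\approx\mathrm{Ty}(t)$. A diagram $\sigma$ satisfies $\dim\sigma(x)=\dim x$ and*
$$\mathrm{Supp}(u[\sigma])=\bigcup_{x\in\mathrm{Supp}(u)}\mathrm{Supp}(\sigma(x)).\tag{3}$$

*Proof.* We use a simultaneous induction on derivations. The second claim follows from the first, applied to each conversion. For a diagram it gives $\mathrm{Ty}(x)[\sigma]\approx\mathrm{Ty}(\sigma(x))$. Hence $\sigma$ preserves dimension, and $\mathrm{Supp}(\sigma(y))\subseteq\mathrm{Supp}(\sigma(x))$ whenever $y$ occurs in $\mathrm{Ty}(x)$. This proves (3).

For the first claim only the three rules need attention. In each, the inductive hypothesis applies to the typing of the left-hand side, and the dimensions agree. The supports agree in (dr) by (3). In (ecr), condition (1) forces $\mathrm{Supp}(u)$ to be all of $S$, so (3) applies again.

In (ins), we have $\mathrm{Supp}(\alpha)=\mathrm{Supp}(\alpha(d_\ell))=\mathrm{Supp}(\mu)$. We also have $\alpha\approx c_T^\ell\bullet\mu$, which in $\mathrm{Catt}_{\mathsf{su}}$ gives $\delta_b^-\bullet\alpha\approx\mu$. In both theories, therefore, $\iota\bullet\sigma$ and $\iota\bullet\tau$ have the same support. The other labels are unchanged. □

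**Lemma 2.2.2.** *An exterior map $\kappa:S\to S'$ is well-formed, its support is all of $S'$, and $h(S')\le h(S)$. For each $m$ there is a map $\kappa_m:\partial_mS\to\partial_mS'$, either exterior or the identity, with $\delta_m^\epsilon\bullet\kappa\equiv\kappa_m\bullet\delta_m^\epsilon$ for both signs.*

*Proof.* The first sentence holds because $\kappa$ is glued from $c_T^\ell$ and identities. Say that $f$ *restricts* to $f'$ if $\delta_m^\epsilon\bullet f\equiv f'\bullet\delta_m^\epsilon$ for both signs. By (2), $c_T^\ell$ restricts to $c'\equiv c_{\partial_mT}^{\min(m,\ell)}$. If $f$ restricts to $f'$, then $\mathrm{id}\vee_jf\vee_j\mathrm{id}$ restricts to $\mathrm{id}\vee_jf'\vee_j\mathrm{id}$ when $m>j$, and to the identity when $m\le j$.

Thus $\kappa$ restricts to the identity if $m\le b$. Otherwise it restricts to $E'\langle c'\rangle$, where $E'$ consists of the trees $\partial_mX_j$ and $\partial_mY_j$. In that case either $c'$ is the identity or $(b,\partial_mT,\min(m,\ell))$ is admissible. □

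**Proposition 2.2.3.** *Equal terms have the same types, and equality preserves the well-formedness of types and substitutions. In an instance of (ins) with well-formed left-hand side, $\iota\bullet\tau=\mu$ and $\kappa\bullet\tau=\sigma$.*

*Proof.* We first show that the right-hand side of each rule has the canonical type of its well-formed left-hand side. For (dr) and (ecr) this follows from Lemma 1.3.1.

For (ins), the same lemma shows that $\mu$ is a diagram and $\alpha=c_T^\ell\bullet\mu$, so that $\delta_b^\epsilon\bullet\alpha=\delta_b^\epsilon\bullet\mu$. Hence $\iota\bullet\tau$ is a diagram equal to $\mu$, and the labels of $\tau$ and $\sigma$ are equal where the $X_j$ and $Y_j$ are attached. It follows that $\tau$ is well-formed, by conversion, and that $\kappa\bullet\tau=\sigma$.

The type $A[\kappa]$ is well-formed. Write $\kappa:S\to S'$. If $\mathrm{Supp}(u)=\partial_m^\epsilon(S)$, then (3) and Lemma 2.2.2 give
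$$\mathrm{Supp}(u[\kappa])=\mathrm{Supp}(\delta_m^\epsilon\bullet\kappa)=\mathrm{Supp}(\kappa_m\bullet\delta_m^\epsilon)=\partial_m^\epsilon(S').$$
As $h(S')\le h(S)$, condition (1) holds. The right-hand side therefore has type $A[\kappa\bullet\tau]=A[\sigma]$.

Now induct on equality derivations, proving both directions together. A rule instance is covered by the above and Lemma 1.3.1(ii). The congruence cases follow from the inductive hypothesis and conversion, with Lemma 2.2.1 preserving condition (1). Reflexivity, symmetry, and transitivity are immediate. □

*Remark* 2.2.4. Consider an insertion of [Ric24] with $T=D^\ell$ and well-formed left-hand side. It leaves the tree unchanged. Its exterior map sends one variable to its unary composite and fixes the others, so it equals the identity by (dr). Moreover $\alpha(d_\ell)\equiv\mathcal C^\ell_{D^\ell}[\mu]$ gives $\alpha=\mu$, by (dr) and Lemma 1.3.1(ii), and so $\sigma=\tau$. The two sides are thus already equal by congruence. By induction on derivations, adding these instances changes no judgement.

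## 2.3 Sequences of insertions

We record a sequence of insertions by the composite of its exterior maps.

**Definition 2.3.1.** A *$k$-map* is a composite of zero or more exterior maps of height at least $k$, starting from a $k$-tree.

If $E\langle D^\ell\rangle$ is a $k$-tree and $E$ has height at least $k$, then $X_j=Y_j=D^j$ for $j<k$. It follows that a $k$-map ends at a $k$-tree and fixes the $k$-boundary. It also follows that $\kappa\vee_k\mathrm{id}$ and $\mathrm{id}\vee_k\kappa$ are again exterior, by enlarging $Y_k$ or $X_k$. Since $f\vee_kg\equiv(f\vee_k\mathrm{id})\bullet(\mathrm{id}\vee_kg)$, the $k$-maps are closed under $\vee_k$.

Every $(k+1)$-map is a $k$-map. In $\mathrm{Catt}_{\mathsf{su}}$, a $k$-map which starts at a disc ends at a disc.

**Lemma 2.3.2.** *Let $f:S\to S'$ be a $0$-map.*

*(i) If $\mathsf{Coh}(S;A)[\mathrm{id}]$ is well-formed and $\rho$ is a diagram on $S'$, then $\mathsf{Coh}(S;A)[f\bullet\rho]=\mathsf{Coh}(S';A[f])[\rho]$.*

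*(ii) For $m\ge h(S)$ we have $c_S^m\bullet f=c_{S'}^m$, and in particular $\mathcal U_S^m[f]=\mathcal U_{S'}^m$.*

*(iii) Any two $0$-maps $D^m\to S'$ are equal.*

*Proof.* For (i) and (ii) we may take $f$ to be an exterior map $\kappa\equiv E\langle c_T^\ell\rangle$. Then $\kappa$ itself has a redex, with $\mu\equiv\iota$ and $\tau\equiv\mathrm{id}$. Hence $\mathsf{Coh}(S;A)[\kappa]=\mathsf{Coh}(S';A[\kappa])[\mathrm{id}]$, and applying $\rho$ gives (i).

We prove (ii) by induction on $m$. For $j<m$, Lemma 2.2.2 and the inductive hypothesis give
$$\mathcal T^j_{\partial_jS}[\delta_j^\epsilon\bullet\kappa]\equiv\mathcal T^j_{\partial_jS}[\kappa_j][\delta_j^\epsilon]=\mathcal T^j_{\partial_jS'}[\delta_j^\epsilon].$$
Thus $\mathcal U_S^m[\kappa]=\mathcal U_{S'}^m$. Since $m\ge\ell\ge1$, part (i) and (dr) give $\mathcal T_S^m[\kappa]=\mathcal C_S^m[\kappa]=\mathcal C_{S'}^m=\mathcal T_{S'}^m$.

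For (iii), taking $S=D^m$ in (ii) shows that both maps equal $c_{S'}^m$. □

# 3 Reduction

We now orient the rules, with the restrictions of [Ric24, Definitions 4.2.4 and 4.3.5].

**Definition 3.0.1.** For a well-formed term $s$, write $s\rightsquigarrow t$ if $t$ results from applying one rule from left to right at one position of $s$. The position may lie within the labels or the type of a coherence. There are two restrictions.

- The left-hand side of the rule is not an identity.
- For (ins) in $\mathrm{Catt}_{\mathsf{sua}}$, the left-hand side is not a unary composite, and either $\mathcal C_T^\ell[\mu]$ is an identity or $\ell=h(T)$.

Types and substitutions reduce one component at a time. Well-formed syntax with no reduction is *normal*.

If $s\rightsquigarrow t$ then $s=t$, so reduction preserves typing and dimension. Our goal is the following theorem.

**Theorem 3.0.2.** *In each of $\mathrm{Catt}_{\mathsf{su}}$ and $\mathrm{Catt}_{\mathsf{sua}}$:*

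*(i) Reduction is strongly terminating and confluent.*

*(ii) On well-formed syntax, equality is the equivalence relation generated by reduction.*

*(iii) Equality of well-formed syntax is decidable, and so is typechecking.*

## 3.1 Termination

We measure terms by polynomials in $z$ with natural coefficients, compared at the highest degree where they differ. This is a well-order for which addition is strictly monotone. Put $w(x)=0$ for a variable, and
$$w(\mathsf{Coh}(S;A)[\sigma])=a\,z^{\dim A}+\sum_xw(\sigma(x)),$$
where $a=1$ for an identity and $a=2$ otherwise.

**Lemma 3.1.1.** *Let $t$ be well-formed of dimension $n$. Then its free variables have dimension at most $n$, and $w(t)$ has degree at most $n$. If $t$ is a coherence over $S$, then $h(S)\le n$.*

*Proof.* We induct on $t$, the case of a variable being clear. Let $t\equiv\mathsf{Coh}(S;u\to_Bv)[\sigma]$. Then $u$ has dimension $n-1$, so its support in $S$ contains only variables of dimension less than $n$. By (1) it contains one of dimension at least $h(S)-1$. Hence $h(S)\le n$, all labels have dimension at most $n$, and the inductive hypothesis for the labels finishes the proof. □

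**Proposition 3.1.2.** *Reduction is strongly terminating.*

*Proof.* Call a step *inner* if it takes place within the type of some coherence. An inner step does not increase $w$, because the type in an identity consists of variables and cannot be reduced. Every other step decreases $w$:

- The rule (dr) replaces a coherence by one of its labels.
- The rule (ecr) in dimension $m$ replaces a weight of at least $2z^m$ by $z^m$ plus terms of lower degree, by Lemma 3.1.1.
- The rule (ins) does not increase $a$. It replaces the labels of $\alpha$ by those of $\mu$ or of $\delta_b^-\bullet\alpha$. Either has smaller total weight, since $\alpha(d_\ell)\equiv\mathcal C_T^\ell[\mu]$.

Suppose that some term has an infinite reduction sequence, and take one of least dimension $n$. From some point on, all steps are inner. They act on the finitely many terms in the types of the coherences counted by $w$, so one of these terms is reduced infinitely often. Its dimension is less than $n$, a contradiction. □

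## 3.2 Normal forms

The restrictions on reduction have little effect on the description of normal forms.

**Definition 3.2.1.** A diagram on a $k$-tree is *$k$-flat* if its labels are normal and it has no redex of height $k$ or more.

A redex of height $b$ is a vertex at height $b+1$ whose subtree is linear and whose leaf has a $b$-insertable label. This has two consequences.

- **(R1)** A diagram $\sigma\vee_k\tau$ is $k$-flat exactly when $\sigma$ and $\tau$ are.
- **(R2)** If a diagram on a $k$-tree has a redex of height less than $k$, then the tree is a disc.

**Lemma 3.2.2.** *(i) A well-formed identity is normal exactly when its labels are. Any other well-formed $\mathsf{Coh}(S;A)[\sigma]$ is normal exactly when $A$ is normal, $\sigma$ is $0$-flat, and the term is neither an endo-coherence nor a unary composite.*

*(ii) If $R$ is not a disc and $\rho$ is a $0$-flat diagram on $R$, then $\mathcal C_R^{h(R)}[\rho]$ is normal.*

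*Proof.* For (i), we need only check that the restriction on inserted terms excludes no normal label. If $\mathcal C_T^\ell[\mu]$ is normal and $\ell>h(T)$, then it is an endo-coherence, and so it must be an identity.

For (ii), we induct on $h=h(R)$. Each term of $\mathcal U_R^h$ is a variable or is $\mathcal C^j_{\partial_jR}[\delta_j^\epsilon]$, where $\partial_jR$ has height $j<h$ and is not a disc. The labels of $\delta_j^\epsilon$ are variables, so these terms are normal by induction. The source and target of $\mathcal U_R^h$ have different supports, and so (i) applies. □

# 4 Normalisation

Given termination, the theorem will follow from one statement.

**Proposition 4.0.1.** *Equal normal terms are syntactically equal.*

We prove this by induction on dimension, for all contexts at once. Throughout Sections 4.1 and 4.2 we fix $n$ and assume the proposition in dimensions less than $n$. All terms considered are well-formed of dimension at most $n$, and all trees have height at most $n$.

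By termination and this hypothesis, a term $u$ of dimension less than $n$ is equal to exactly one normal term $\mathrm{nf}(u)$. The same holds for types of dimension at most $n$. For a normal term $t$, we write
$$\{t\}\equiv\{\mathrm{nf}(\mathrm{Ty}(t)),t\}.$$
By Lemma 1.3.1(iii), this is the only normal diagram on a disc with top label $t$. The normal identities of dimension at most $n$ are therefore the terms $\mathbf 1(u)\equiv\mathbf 1(\mathrm{nf}(\mathrm{Ty}(u)),u)$ with $u$ normal of dimension less than $n$.

## 4.1 Flattening

Flattening removes the redexes of a normal diagram, working from the leaves to the root.

**Definition 4.1.1.** Let $\rho$ be a normal diagram on a $(k+1)$-tree. If $\rho\equiv\{\mathcal C_T^\ell[\mu]\}$ with $(k,T,\ell)$ admissible, put $e_k\rho\equiv\mu$, with *comparison map* $c_T^\ell$. Otherwise put $e_k\rho\equiv\rho$, with the identity as comparison map.

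Now let $\sigma$ be a normal diagram on a $k$-tree. Write it uniquely as $\sigma_1\vee_k\cdots\vee_k\sigma_r$, with each $\sigma_i$ on a $(k+1)$-tree. By downward recursion on $k$, define
$$\begin{aligned}
F_k\sigma&\equiv e_kF_{k+1}\sigma_1\vee_k\cdots\vee_ke_kF_{k+1}\sigma_r,\\
\varphi_k\sigma&\equiv(\varphi_{k+1}\sigma_1\bullet g_1)\vee_k\cdots\vee_k(\varphi_{k+1}\sigma_r\bullet g_r),
\end{aligned}$$
where $g_i$ is the comparison map for the application of $e_k$ to $F_{k+1}\sigma_i$. If $r=0$, so that the tree is $D^k$, put $F_k\sigma\equiv\sigma$ and $\varphi_k\sigma\equiv\mathrm{id}$.

*Example* 4.1.2. In $\mathrm{Catt}_{\mathsf{sua}}$, let $p,q,r$ be composable $1$-dimensional variables, let $y$ be the target of $p$, and write $q*r$ for the binary composite. Consider
$$\sigma\equiv\{p\}\vee_0\{\mathbf 1(\mathbf 1(y))\}\vee_0\{\mathbf 1(q*r)\}.$$
The operation $e_1$ turns the last two factors into $\{\mathbf 1(y)\}$ and $\{q*r\}$. Then $e_0$ turns these into the empty list $\{y\}$ and the list $\{q\}\vee_0\{r\}$. Hence $F_0\sigma\equiv\{p\}\vee_0\{q\}\vee_0\{r\}$.

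**Lemma 4.1.3.** *Flattening is well-defined and has the following properties.*

*(i) $F_k\sigma$ is $k$-flat, $\varphi_k\sigma$ is a $k$-map, and $\sigma=\varphi_k\sigma\bullet F_k\sigma$.*

*(ii) If $\sigma$ is $k$-flat, then $F_k\sigma\equiv\sigma$ and $\varphi_k\sigma\equiv\mathrm{id}$.*

*(iii) $F_k$ and $\varphi_k$ commute with $\vee_k$.*

*(iv) If $\sigma$ is on a $b$-tree and $k\le b$, then $F_k\sigma\equiv e_k\cdots e_{b-1}F_b\sigma\equiv F_kF_b\sigma$.*

*Proof.* We prove well-definedness and (i) by downward induction on $k$. The case $r=0$ is trivial, so let $r>0$, which forces $k<n$. Put $\rho_i\equiv e_kF_{k+1}\sigma_i$ and $f_i\equiv\varphi_{k+1}\sigma_i\bullet g_i$. Then $\rho_i$ is a normal diagram and $f_i$ is a $k$-map. The inductive hypothesis and Lemma 1.3.1(iii) give $\sigma_i=f_i\bullet\rho_i$.

As $f_i$ fixes the $k$-boundary, $\delta_k^\epsilon\bullet\sigma_i=\delta_k^\epsilon\bullet\rho_i$. The labels on both sides are normal of dimension less than $n$, so they are identical. The $\rho_i$ can therefore be glued, and all of (i) follows except flatness.

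By (R1), it remains to show that each $\rho_i$ is $k$-flat. The diagram $F_{k+1}\sigma_i$ is $(k+1)$-flat. By (R2), it has a redex of height $k$ only in the first case of the definition of $e_k$, where it is $\{t\}$ with $t\equiv\mathcal C_T^\ell[\rho_i]$ normal. If $t$ is not an identity, then $\rho_i$ has no redex by Lemma 3.2.2(i). If $t$ is an identity, then $\{t\}$ has a redex of height $\ell-1$. This forces $\ell-1=k$ and $T=D^k$, and any normal diagram on $D^k$ is $k$-flat.

Part (ii) follows by the same induction, since each $e_k$ does nothing. Part (iii) holds because the list of factors of $\sigma\vee_k\tau$ is the concatenation of those of $\sigma$ and $\tau$. The first equation of (iv) is the case $r=1$ of the definition, applied repeatedly. The second follows by applying the first to $F_b\sigma$ and using (i) and (ii). □

The next lemma allows us to disregard the site around an insertion.

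**Lemma 4.1.4.** *Let $E$ be a site of height $b$ and $f:S\to T$ a $b$-map. Let $\sigma$ and $\tau$ be normal diagrams on $E\langle S\rangle$ and $E\langle T\rangle$ with identical restrictions to each $X_j$ and $Y_j$. If*
$$F_b(\iota\bullet\sigma)\equiv F_b(\iota\bullet\tau)\quad\text{and}\quad\varphi_b(\iota\bullet\sigma)=f\bullet\varphi_b(\iota\bullet\tau),$$
*then $F_0\sigma\equiv F_0\tau$ and $\varphi_0\sigma=E\langle f\rangle\bullet\varphi_0\tau$.*

*Proof.* For normal diagrams $\beta,\gamma$ on $k$-trees and a $k$-map $g$ between those trees, let $P_k(\beta,\gamma,g)$ state that $F_k\beta\equiv F_k\gamma$ and $\varphi_k\beta=g\bullet\varphi_k\gamma$. By Lemma 4.1.3(iii), it implies
$$P_k(\xi\vee_k\beta\vee_k\zeta,\ \xi\vee_k\gamma\vee_k\zeta,\ \mathrm{id}\vee_kg\vee_k\mathrm{id})$$
for any normal $\xi$ and $\zeta$ that can be so attached. For $k>0$ it also implies $P_{k-1}(\beta,\gamma,g)$, since $e_{k-1}$ is applied to the same diagram on both sides. Starting from $P_b(\iota\bullet\sigma,\iota\bullet\tau,f)$ and alternating these two implications gives $P_0(\sigma,\tau,E\langle f\rangle)$. □

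On a disc, flattening can be read off from the top label.

**Lemma 4.1.5.** *Let $t$ be normal of dimension $\ell\ge k$.*

*(i) If $t\equiv\mathbf 1(u)$ and $\ell>k$, then $F_k\{t\}\equiv F_k\{u\}$.*

*(ii) If $t\equiv\mathcal C_T^\ell[\mu]$ is $k$-insertable and not an identity, then $F_k\{t\}\equiv\mu$.*

*(iii) In all other cases $F_k\{t\}\equiv\{t\}$.*

*Proof.* By Lemma 4.1.3(iv), $F_k\{t\}\equiv e_k\cdots e_{\ell-1}\{t\}$. In (i), we have $e_{\ell-1}\{t\}\equiv\{u\}$.

In (ii), the theory is $\mathrm{Catt}_{\mathsf{sua}}$ and $t$ is not an endo-coherence. Thus $h(T)=\ell$, and $T$ is not a disc. The first $e_j$ applied for which $T$ is a $j$-tree returns $\mu$, and the remaining ones do nothing.

In (iii), $t$ is not $j$-insertable for any $j\ge k$, so every $e_j$ does nothing. □

## 4.2 The normalisation function

To normalise a coherence, we normalise and flatten its labels, and then apply at most one further rule.

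**Definition 4.2.1.** Define $N$ by structural recursion, applying it to diagrams label by label. For a variable, put $N(x)\equiv x$. For $t\equiv\mathsf{Coh}(S;A)[\sigma]$, put
$$\rho\equiv F_0N\sigma,\qquad B\equiv\mathrm{nf}(A[\varphi_0N\sigma]),\qquad t'\equiv\mathsf{Coh}(R;B)[\rho],$$
where $R$ is the tree of $\rho$. Then $N(t)$ is

- **(a)** $\mathbf 1(\mathrm{nf}(u[\rho]))$, if $B\equiv u\to_Cu$;
- **(b)** the top label of $\rho$, if $t'$ is a unary composite;
- **(c)** $t'$, otherwise.

**Lemma 4.2.2.** *The term $N(t)$ is well-defined, normal, and equal to $t$. In clause (a) it is $\mathbf 1(\mathrm{nf}(s))$, where $s$ is the source of $\mathrm{Ty}(t)$, and every endo-coherence falls under this clause. If $t$ is normal, then $N(t)\equiv t$.*

*Proof.* By induction, $N\sigma$ is a normal diagram equal to $\sigma$. Lemmas 4.1.3(i) and 2.3.2(i) give $t=t'$, and $t'=N(t)$ by (ecr), (dr), or reflexivity. Normality follows from Lemma 3.2.2(i).

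In clause (a) we have $s=u[\rho]$, because $t$ and $t'$ have equal types. If the source and target of $A$ are identical, then so are those of $B$.

It follows that $N$ fixes normal identities. For any other normal coherence, $N\sigma\equiv\sigma$ by induction, and this diagram is $0$-flat. Then $t'\equiv t$ by Lemma 4.1.3(ii), and clause (c) applies. □

In particular, $N$ agrees with $\mathrm{nf}$ below dimension $n$. By Lemma 2.3.2(ii), we also have
$$t\equiv\mathcal C_S^\ell[\sigma]\quad\Longrightarrow\quad B\equiv\mathrm{nf}(\mathcal U_R^\ell).\tag{4}$$
For such a term, $N(t)$ therefore depends only on $\ell$ and $F_0N\sigma$.

We now show that $N$ respects the rules, starting with disc removal.

**Lemma 4.2.3.** *$N(\mathcal C^\ell_{D^\ell}[\alpha])\equiv N(\alpha(d_\ell))$.*

*Proof.* Let $v\equiv N(\alpha(d_\ell))$, so that $N\alpha\equiv\{v\}$. We compute the left-hand side using (4) and the three cases of Lemma 4.1.5 with $k=0$.

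In case (i), $v\equiv\mathbf 1(u)$ and $\rho\equiv F_0\{u\}$. Then $h(R)<\ell$, so clause (a) applies and returns $\mathbf 1(\mathrm{nf}(\alpha(d^-_{\ell-1})))\equiv\mathbf 1(u)$. In case (ii), $t'\equiv v$ and clause (c) applies. In case (iii), $t'$ is the unary composite on $\{v\}$, and clause (b) returns $v$. □

The following lemma is the one calculation needed for insertion.

**Lemma 4.2.4.** *If $t\equiv\mathcal C_T^\ell[\mu]$ is $b$-insertable, then $F_b\{N(t)\}\equiv F_bN\mu$.*

*Proof.* Let $\gamma\equiv F_bN\mu$. Its tree $Q$ is a $b$-tree of some height $h$ with $b\le h\le\ell$. Put
$$t_j\equiv N(\mathcal T_Q^j[\gamma])\qquad(h\le j\le\ell).$$
We have $F_0N\gamma\equiv F_0\gamma\equiv F_0N\mu$ by Lemmas 4.2.2 and 4.1.3(iv). Hence (4) gives $N(t)\equiv N(\mathcal C_Q^\ell[\gamma])\equiv t_\ell$, where the last step uses Lemma 4.2.3 if $Q=D^\ell$.

For $j>h$, the term $\mathcal T_Q^j[\gamma]$ is an endo-coherence with source $\mathcal T_Q^{j-1}[\gamma]$, and so $t_j\equiv\mathbf 1(t_{j-1})$. By Lemma 4.1.5(i), $F_b\{t_\ell\}\equiv F_b\{t_h\}$. It remains to show that $F_b\{t_h\}\equiv\gamma$.

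If $Q$ is a disc, then $\{t_h\}\equiv\gamma$, which is already $b$-flat. This is always the case in $\mathrm{Catt}_{\mathsf{su}}$. Otherwise $\gamma$ is $0$-flat by (R2), so $\mathcal C_Q^h[\gamma]$ is normal by Lemma 3.2.2(ii), and is therefore $t_h$. It is $b$-insertable and not an identity, so Lemma 4.1.5(ii) applies. □

**Lemma 4.2.5.** *If $s=s'$, then $N(s)\equiv N(s')$.*

*Proof.* We induct on the derivation. Reflexivity, symmetry, and transitivity are immediate, since equality preserves well-formedness and dimension. In the congruence case, the inductive hypothesis for the labels gives the same $\rho$ on both sides, and equal types give the same $B$.

The rule (dr) is Lemma 4.2.3. The two sides of (ecr) are endo-coherences with the same source, so Lemma 4.2.2 applies.

For (ins), take the notation of Definition 2.1.3 and let $t\equiv\mathcal C_T^\ell[\mu]$. By Proposition 2.2.3, the restrictions of $\sigma$ and $\tau$ to each $X_j$ and $Y_j$ are equal, as are $\iota\bullet\tau$ and $\mu$. In each pair, the labels can differ syntactically only in dimensions at most $b<n$. Hence $N\sigma$ and $N\tau$ have identical restrictions to the $X_j$ and $Y_j$, and
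$$\iota\bullet N\sigma\equiv\{N(t)\},\qquad\iota\bullet N\tau\equiv N\mu.$$
Lemma 4.2.4 gives $F_b\{N(t)\}\equiv F_bN\mu$. The maps $\varphi_b\{N(t)\}$ and $c_T^\ell\bullet\varphi_bN\mu$ are then $0$-maps from $D^\ell$ to the same tree, so they are equal by Lemma 2.3.2(iii). Lemma 4.1.4 now yields
$$F_0N\sigma\equiv F_0N\tau,\qquad\varphi_0N\sigma=\kappa\bullet\varphi_0N\tau.$$
The two sides of (ins) therefore give the same $\rho$ and the same $B$ in Definition 4.2.1. □

*Proof of Proposition 4.0.1.* If $s$ and $t$ are equal normal terms of dimension $n$, then $s\equiv N(s)\equiv N(t)\equiv t$ by Lemmas 4.2.2 and 4.2.5. This completes the induction on $n$. □

## 4.3 Confluence and decidability

*Proof of Theorem 3.0.2.* Termination is Proposition 3.1.2. If $s$ and $t$ are equal well-formed terms, reduce each to a normal term. These are equal, and hence identical by Proposition 4.0.1. Equal terms thus have a common reduct. Since reduction is contained in equality, this proves both confluence and (ii). Types and substitutions are handled componentwise.

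A term has finitely many positions and sites, and whether a rule applies is a syntactic test. We can therefore compute normal forms, and decide equality by comparing them.

Typechecking proceeds by recursion on the syntax, beginning with the types of the context in order. To check $t:A$, check that $t$ and $A$ are well-formed and compare $\mathrm{Ty}(t)$ with $A$. To check an arrow type, check its three premises. To check a coherence, check its type and condition (1), and then check its labels in order of dimension, comparing $\mathrm{Ty}(\sigma(x))$ with $\mathrm{Ty}(x)[\sigma]$. Each comparison is between types already known to be well-formed. The procedure is correct by Lemma 1.3.1 and Proposition 2.2.3. □

We finally recover the fact that the restrictions on reduction do not alter either theory.

**Corollary 4.3.1.** *Taking only the rule instances allowed in Definition 3.0.1 as equality rules gives the same typing and equality judgements.*

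*Proof.* We show that every well-formed term is well-formed in the restricted theory, by induction on its dimension $n$ and then on its structure. Beyond the typing of its subterms, a coherence needs only equalities between well-formed terms of dimension less than $n$. By the theorem, these are given by reductions through well-formed terms of the same dimensions. They therefore hold in the restricted theory by the inductive hypothesis.

Every reduction is now an equality of the restricted theory. By the theorem again, so is every rule instance with well-formed left-hand side, and the result follows by induction on derivations. □
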